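\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GaL}{\Gamma L}
\DeclareMathOperator{\cyc}{Cyc}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\bull}{\ \vrule height .9ex width .8ex depth -.1ex\medskip}
\newcommand{\sbsn}{\par\medskip\refstepcounter{subsection}\noindent{\bf\thesubsection.}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Cyclotomic schemes over finite near-fields\\
without the classification of simple groups}
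\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagherian, Ponomarenko and Rahnamai Barghi showed that every isomorphism between nontrivial
cyclotomic schemes over finite near-fields is affine. Their argument rests on the classification
of finite simple groups. We give an elementary proof. It is based on a linear operator that
commutes with a point stabilizer and, by the Leibniz rule, fixes all linear functions.
\end{abstract}

\section{Introduction}

A finite (right) {\it near-field} $\K$ is an additive group with a multiplication $\circ$ for which
$\K^\times=\K\setminus\{0\}$ is a group, $x\circ 0=0$, and $(x+y)\circ z=x\circ z+y\circ z$.
Additively, $\K$ is a linear space $V=V_\K$ over a prime field $\F_p$. Right multiplication
identifies $\K^\times$ with a subgroup of $\GL(V)$ that is regular on $V^\#=V\setminus\{0\}$.
We use the classical theorem of Zassenhaus \cite{Z} (see \cite{GH} for a short proof) in the
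following form. Either $|\K|=p^2$ with $p\ge5$, or $\K$ is a {\it Dickson near-field}. In the
latter case $V$ is the additive group of a field $\F$ of order $q^d$, the group $\K^\times$
consists of maps $x\mapsto cx^{q^s}$, and $4\mid d$ implies $4\mid q-1$.

For $K\le\K^\times$, the {\it cyclotomic scheme} $\CC=\cyc(K,\K)$ is the partition of $V^2$ into
the relations $\{(x,y):\ y-x\in a\circ K\}$, $a\in\K$. It is {\it nontrivial} if $K\ne\K^\times$.
We write $\Iso(\CC,\CC')$ for the set of bijections that carry the partition $\CC$ to the
partition $\CC'$, and $\aut(\CC)$ for the group of permutations that preserve each relation
of $\CC$. Our purpose is a new proof of the main theorem of Bagherian, Ponomarenko and Rahnamai
Barghi \cite[Theorem~1.1]{BPR}.

\begin{theorem}\label{main}
If $\CC$ and $\CC'$ are nontrivial cyclotomic schemes over finite near-fields with the same linear
space $V$, then $\Iso(\CC,\CC')\subset\AGL(V)$. In particular, $\aut(\CC)\le\AGL(V)$.
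\end{theorem}

For fields the result goes back to Carlitz \cite{C} and McConnel \cite{M}, and short proofs are
known \cite{BL,L}. For near-fields, the proof in \cite{BPR} uses the theorem of Praeger and Saxl
\cite{PS} on closures of primitive groups. Today one can instead quote the results of
\cite{BGLPS} on primitive $3/2$-transitive groups; for sharper information on $\aut(\CC)$, which
we do not pursue, see \cite{CV,LPS}. Both routes depend on the O'Nan--Scott theorem and on the
classification of finite simple groups, and we know of no earlier proof that avoids them.

The proof below takes more lines than a quotation of \cite{BGLPS}, but apart from the theorem of
Zassenhaus it uses only textbook algebra. It needs no structure theory of permutation groups, and
does not distinguish primitive schemes from imprimitive ones.

Call a group $K\le\GL(V)$ {\it semiregular} if $k-1$ is invertible for every $k\ne1$ in $K$, and
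let $G(K)$ be the group of all permutations $g$ of $V$ such that
\begin{equation}\label{defG}
g(y)-g(x)\in K(y-x),\qquad x,y\in V.
\end{equation}
Thus $\aut(\cyc(K,\K))=G(K)$. Theorem~\ref{main} follows quickly from the next statement.

\begin{theorem}\label{second}
Let $K\le\GL(V)$ be semiregular and intransitive on $V^\#$. Then $G(K)\le\AGL(V)$ in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] $V$ is the additive group of a field $\F$ and $K\le\GaL_1(\F)$, where for
$|\F|\in\{9,81\}$ we require $K$ to be $\F_9$-linear;
\item[\rm(b)] $|V|=p^2$ and $p\ge5$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{s4}. The main tool is the operator
$\Theta u=\varphi*(\psi u)+\psi*(\varphi u)$, where $\varphi$ and $\psi$ are $K$-invariant
functions whose convolution is the constant~$1$. It fixes all linear functions. In
Section~\ref{s3} we show that a nonaffine element of $G(K)$ would produce further fixed functions:
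a quadratic form on $V$ (for odd $p$), and a function on the dual space with fewer than $|K|$
nonzero values. For each group $K$ it is then enough to exclude one of the two.

Several ingredients are borrowed. The study of a permutation group through invariant spaces of
functions and their degrees is Wielandt's method \cite{W}; compare \cite{BL,L}. The operator
$\Theta$ lies in the Terwilliger algebra of the scheme. Lemma~\ref{count} is the known pseudocyclic
property of Frobenius schemes \cite{MP}. Reduction modulo $p$ of a function of small support occurs
in Frenkel's proof of Chebotar\"ev's theorem \cite{F}. Muzychuk and Kov\'acs \cite{MK} used Jacobi
sums to separate eigenspaces of the local Paley graph, and Lemma~\ref{peisert} is in the same
spirit. Lemma~\ref{orbits} is known (see \cite[Section~9]{BV}); we include a proof.

\section{Semiregular groups and invariant functions}\label{s2}

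\sbsn
From now on $V$ is a linear space over $\F_p$ of order $Q=p^n$, and $K\le\GL(V)$ is a semiregular
group of order $m$. Then $m$ divides $Q-1$, and $K$ is also semiregular on the dual space $V^*$.
The group $G=G(K)$ contains the translations. The stabilizer $G_0$ of the zero vector contains $K$
and has the same orbits as $K$. For $g\in G$ and $x\in V$ define $g_x\in G_0$ by
$$
g_x(z)=g(x+z)-g(x).
$$
Clearly, $g$ is affine if and only if $g_x=g_0$ for all $x$.

\begin{lemma}\label{count}
For $a\ne0$ there are fewer than $m$ vectors $z$ with $z+a\in Kz$. Two elements of $G$ that agree
at $m$ points are equal.
\end{lemma}
\prf Such a vector is $(k-1)^{-1}a$ for some $k\ne1$ in $K$. If $g\in G$ moves a point $y$ to
$y+a$, and $x$ is a fixed point of $g$, then $z=y-x$ is such a vector by (\ref{defG}). So $g$ has
fewer than $m$ fixed points.\bull

\sbsn
For functions on $V$ with values in a commutative ring, $uw$ denotes the pointwise product and
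$(u*w)(x)=\sum_yu(x-y)w(y)$ the convolution. A function $\varphi$ is {\it invariant} if it is
constant on the orbits of $K$. In this case $\varphi(g(x)-g(y))=\varphi(x-y)$ for $g\in G$, whence
\begin{equation}\label{commute}
(\varphi*u)\circ g=\varphi*(u\circ g)\quad(g\in G),\qquad
(\varphi u)\circ g=\varphi\,(u\circ g)\quad(g\in G_0).
\end{equation}
Here and below $\circ$ stands for composition.

Let the values lie in a field $R$ of characteristic $p$. Write $\delta_x$ for the indicator
function of $x$, and put $\xi_s=\delta_{b_s}-\delta_0$ for a basis $b_1,\ldots,b_n$ of $V$. Under
convolution the functions form the group algebra
$R[\xi_1,\ldots,\xi_n]/(\xi_1^p,\ldots,\xi_n^p)$, in which the constant function $\one$ is the
monomial $(\xi_1\cdots\xi_n)^{p-1}$. The ideal $I=(\xi_1,\ldots,\xi_n)$ consists of the functions
with sum zero.

\begin{lemma}\label{leibniz}
For every invariant $\varphi\in I^d\setminus I^{d+1}$ there is an invariant $\psi\in I^{n(p-1)-d}$
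with $\varphi*\psi=\one$. For any invariant $\varphi,\psi$ with $\varphi*\psi=\one$, the operator
\begin{equation}\label{theta}
\Theta u=\varphi*(\psi u)+\psi*(\varphi u)
\end{equation}
commutes with $G_0$ and fixes every additive function $\ell:V\to R$.
\end{lemma}
\prf Take a monomial of degree $d$ occurring in $\varphi$. The product of $\varphi$ with the
complementary monomial is a nonzero multiple of $\one$. Rescaling the latter monomial and averaging
it over $K$ gives $\psi$. The second statement follows from (\ref{commute}) and the Leibniz rule
\begin{equation}\label{der}
\ell\,(u*w)=(\ell u)*w+u*(\ell w),
\end{equation}
which holds because $\ell(x)=\ell(x-y)+\ell(y)$.\bull

\sbsn\label{lift}
Fix a valuation ring $\OO$ of the field $\Qb$ of algebraic numbers whose maximal ideal $\mm$
contains $p$. The residue field $\Omega=\OO/\mm$ is an algebraic closure of $\F_p$. Since
$p\nmid m$, the central idempotents of $\Qb K$ lie in $\OO K$, and every irreducible representation
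of $K$ over $\Omega$ is the reduction of an irreducible representation over $\Qb$
\cite[\S15.5]{S}.

\section{Two criteria for automorphisms to be affine}\label{s3}

\sbsn
The first criterion concerns the degree of an element of $G$ as a polynomial map. Linear and
quadratic forms on $V$ are understood to take values in $\F_p$.

\begin{theorem}\label{crit1}
Let $p$ be odd. Suppose that a $G_0$-invariant additive group $E$ of functions $V\to\Omega$
contains all linear forms and no nonzero quadratic form. Then $G\le\AGL(V)$.
\end{theorem}
\prf Suppose that $g\in G$ is not affine. Then for some linear form $\ell$ the function
$u=\ell\circ g$, written as a polynomial with all exponents less than $p$, has degree at least~$2$.
Taking the difference in a variable that occurs in a monomial of top degree lowers the degree by
exactly one. Hence some integer combination $w(z)=\sum_xc_xu(x+z)$ has degree~$2$. But
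$w-w(0)=\sum_xc_x\,\ell\circ g_x$ lies in $E$. Subtracting its linear part, we find a nonzero
quadratic form in $E$, a contradiction.\bull

\sbsn
The second criterion concerns functions on the dual space. The {\it weight} of a function is the
number of points at which it is nonzero.

\begin{theorem}\label{crit2}
Let $\varphi,\psi:V^*\to\Omega$ be invariant functions with $\varphi*\psi\ne0$. Suppose that every
nonzero function of the form $\varphi*w+\psi*w'$ has weight at least $m$. Then $G\le\AGL(V)$.
\end{theorem}
\prf By Lemma~\ref{leibniz}, $\varphi*\psi*\eta=\one$ for some invariant $\eta$. Replacing $\psi$
by $\psi*\eta$, we may assume that $\varphi*\psi=\one$. Define $\Theta$ by (\ref{theta}). Lift
$\varphi$ and $\psi$ to invariant functions $V^*\to\OO$, and let $\widetilde\Theta$ be the operator
given by the same formula on the functions $V^*\to\Qb$.
\medskip

{\bf Claim 1.} {\it There is a nonzero $K$-invariant space $W$ of functions $V^*\to\Qb$ on which
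$\widetilde\Theta$ acts as a scalar $\lambda\in1+\mm$, and $k-1$ is invertible for all $k\ne1$
in $K$.}

Take an irreducible $K$-submodule of the space of additive functions $V^*\to\Omega$. Lift it to a
representation $\rho$ over $\Qb$, with central idempotent $\varepsilon\in\OO K$ (see \ref{lift}).
For $k\ne1$ the determinant of $\rho(k)-1$ is nonzero, as its reduction is. The operator
$\widetilde\Theta$ commutes with $K$, so it preserves the direct summand $\varepsilon\OO^{V^*}$ of
$\OO^{V^*}$. The reduction of this summand contains a nonzero additive function, which is fixed by
$\Theta$. Therefore the characteristic polynomial of $\widetilde\Theta$ on the summand has a root
$\lambda\in1+\mm$. Let $W$ be the $\lambda$-eigenspace in the $\rho$-isotypic component
$\varepsilon\Qb^{V^*}$.
\medskip

{\bf Claim 2.} {\it Every nonzero $u$ with $\widetilde\Theta u=\lambda u$ has weight at least $m$.}

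Scale $u$ so that its values lie in $\OO$ and one of them is a unit. Its reduction $\bar u$ is
nonzero and satisfies $\bar u=\Theta\bar u=\varphi*(\psi\bar u)+\psi*(\varphi\bar u)$. By
hypothesis $\bar u$ has weight at least $m$, and hence so does $u$.
\medskip

Now write each function $h:V\to\Qb$ as $h=\sum_{v\in V^*}\hat h(v)e_v$, where
$e_v(x)=\zeta^{v(x)}$ and $\zeta$ is a primitive $p$th root of unity. The Fourier transform
$h\mapsto\hat h$ commutes with $K$ and, up to scalar factors, interchanges the two products. Fix
$g\in G$ and a nonzero $a\in V^*$, and set
$$
h^a=\sum_{x\in V}e_a(x)\,h\circ g_x .
$$

{\bf Claim 3.} {\it For every $h$, the Fourier transform of $h^a$ has weight less than $m$.}

By the first identity in (\ref{commute}), $g$ commutes with the projection onto the span of
$\{e_v:\ v\in Kw\}$ for each $w\in V^*$. So $e_w\circ g=\sum_{v\in Kw}c_ve_v$ for some
$c_v\in\Qb$, and
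$$
e_w(g_x(z))=e_w(g(x+z))\,\overline{e_w(g(x))}
=\sum_{v,v'\in Kw}c_v\overline{c_{v'}}\,e_{v-v'}(x)\,e_v(z).
$$
If we multiply by $e_a(x)$ and sum over $x$, only the terms with $v'=v+a$ survive. Thus for
$h=e_w$, and by linearity for all $h$, the transform of $h^a$ is supported on
$\{v:\ v+a\in Kv\}$. The claim follows from Lemma~\ref{count} applied to $V^*$.
\medskip

To finish the proof, let $H=\{h:\ \hat h\in W\}$. Since $g_x\in G_0$, it follows from
(\ref{commute}) that the map $\hat h\mapsto\widehat{h^a}$ commutes with $\widetilde\Theta$. By
Claims~2 and~3 we get $h^a=0$ for all $h\in H$ and all $a\ne0$. By Fourier inversion in $x$ this
means that
\begin{equation}\label{const}
h\circ g_x=h\circ g_0,\qquad h\in H,\ x\in V.
\end{equation}
Choose $y\in V$ such that evaluation at $y$ is a nonzero functional on $H$. By Claim~1 no $k\ne1$
fixes a nonzero functional on $H$. So the evaluations at the $m$ points of $Ky$ are pairwise
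distinct. Both $g_x$ and $g_0$ preserve $Ky$, and therefore they agree on it by (\ref{const}).
Lemma~\ref{count} gives $g_x=g_0$, so $g$ is affine.\bull

\section{Proof of Theorems~\ref{main} and \ref{second}}\label{s4}

\sbsn
In this subsection $V$ is the additive group of a field $\F$, and the semiregular group
$K\le\GaL_1(\F)$ is intransitive on $\F^\times$. For $r\mid Q-1$ let $C_r$ be the subgroup of index
$r$ in $\F^\times$.

\begin{lemma}\label{orbits}
One of the following holds:
\begin{enumerate}
\item[\rm(1)] $K$ preserves a coset of $C_r$ for some prime $r\mid Q-1$;
\item[\rm(2)] $4\mid Q-1$, the group $K$ preserves $C_4\cup\gamma C_4$ for some generator $\gamma$
of $\F^\times$, and $K$ contains a map $x\mapsto cx^\sigma$ with $\sigma\equiv3\pmod4$.
\end{enumerate}
\end{lemma}
\prf On logarithms, $K$ acts by maps $t\mapsto\sigma t+\tau$ of $\Z/(Q-1)$, where $\sigma$ is a
power of $p$. It is intransitive modulo some prime power $r^f$ exactly dividing $Q-1$, since
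otherwise each orbit length would be divisible by $Q-1$. If $\sigma\equiv1$ modulo $r$ (modulo $4$
when $r=2$), then $1+\sigma+\cdots+\sigma^{l-1}$ has the same $r$-adic valuation as $l$. For such
$\sigma$ the cycle of $t\mapsto\sigma t+\tau$ through $0$ is therefore the subgroup of $\Z/r^f$
generated by $\tau$.

If $r$ is odd, it follows that the image of $K$ in $\AGL_1(r)$ contains no nontrivial translation.
So this image is cyclic and has a fixed point, which is~(1).

Let $r=2$ and suppose that (1) fails. Then some element $t\mapsto\sigma_0t+\tau_0$ of $K$ has odd
$\tau_0$, and $f\ge2$. Every element with $\sigma\equiv1\pmod4$ has $4\mid\tau$, for otherwise the
$K$-orbit of $0$ would contain all even residues, and hence all residues. Thus
$\sigma_0\equiv3\pmod4$, and modulo $4$ the only nonidentity map induced by $K$ is
$t\mapsto\tau_0-t$. It preserves $\{0,\tau_0\}$, where $\tau_0\equiv\pm1$. This is (2).\bull

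\begin{lemma}\label{cyclic}
In case {\rm(1)}, $G\le\AGL(V)$.
\end{lemma}
\prf After conjugation by a multiplication, $K$ preserves $C_r$. Then $m\le\nu=(Q-1)/r$, and $K$
consists of maps $x\mapsto cx^\sigma$ with $c\in C_r$. If $V^*$ is identified with $\F$ by the
trace form, such a map acts on $V^*$ as $y\mapsto c^{-1}y^\sigma$. Let $S\subset\{1,\ldots,r-1\}$
be the set of residues modulo $r$ of the exponents $\sigma$. It is a homomorphic image of $K$, so
$p\nmid|S|$. Regard $\F$ as a subfield of $\Omega$. The functions
$$
\varphi(y)=\sum_{s\in S}y^{s\nu},\qquad\psi(y)=\sum_{s\in S}y^{(r-s)\nu}
$$
on $V^*$ are invariant, and $(\varphi*\psi)(0)=\pm|S|\ne0$. A nonzero combination of translates of
$\varphi$ and $\psi$ is a polynomial of degree at most $Q-1-\nu$, so its weight exceeds $\nu\ge m$.
Apply Theorem~\ref{crit2}.\bull

Case (2) is that of the Peisert graphs \cite{P}. Here we compute $\Theta$ on quadratic forms.

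\begin{lemma}\label{peisert}
In case {\rm(2)}, $G\le\AGL(V)$ provided that $Q\notin\{9,81\}$.
\end{lemma}
\prf We have $p\equiv3\pmod4$, so $n$ and $j=(Q-1)/4$ are even. Regard $\F$ as a subfield of
$\Omega$. For $x\in\F^\times$ let $\omega(x)\in\OO$ be the $(Q-1)$th root of unity that reduces to
$x$, and extend all powers of $\omega$ by $0$ at $0$. Put $\chi=\omega^j$,
$\bar\chi=\omega^{-j}=\chi^p$ and $i=\chi(\gamma)$, so that $i^2=-1$ and $\chi(-1)=1$. The function
$\varphi=\chi+i\bar\chi$ equals $1+i$ on $C_4\cup\gamma C_4$ and $-1-i$ on the rest of $\F^\times$.
So it is invariant, and the operator
$$
\Theta u=\frac{\varphi*(\varphi u)}{i(Q-1)}
$$
commutes with $G_0$.

For $u:\F\to\OO$ write $u=\sum_bu_b\,\omega^b$ on $\F^\times$, with $b\in\Z/(Q-1)$ and
$u_b\in\OO$. Let $a_b$ and $a'_b$ be these coefficients for the functions $\chi(1-y)$ and
$\bar\chi(1-y)$. For $x,y\ne0$ we have $\chi(x-y)=\sum_ba_b\,\omega^b(x)\omega^{j-b}(y)$ and
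$\bar\chi(x-y)=\sum_ba'_b\,\omega^b(x)\omega^{-j-b}(y)$. Summing against $\varphi(y)u(y)$ gives
\begin{equation}\label{coef}
(\Theta u)_b=(a_b+a'_b)\,u_b-i\,(a_b-a'_b)\,u_{b+2j}.
\end{equation}
Put $\ia=\mm$ if $p\ge7$, and $\ia=9\OO$ if $p=3$.
\medskip

{\bf Claim.} {\it For the following $b$, where $0\le s,t<n$ and $s\ne t$, the coefficients
$a_{b+2j}$ and $a'_{b+2j}$ lie in $\ia$, and $a_b+a'_b$ has the indicated value modulo $\ia$:}
$$
\begin{array}{c|c|c|c|c}
b&p^s&2p^s&p^s+p^t,\ s-t\text{ even}&p^s+p^t,\ s-t\text{ odd}\\ \hline
p\ge7&1&13/16&10/16&6/16\\
p=3&1&-2&4&\text{a multiple of }3
\end{array}
$$

Put $y_s=\omega(y)^{p^s}$, with $s$ taken modulo $n$. Then $\omega^b(y)$ is the monomial in the
$y_s$ whose exponents are the digits of $b$ in base $p$. As $\bar\chi(1-y)=\chi(1-y^p)$, passing
from $a_b$ to $a'_b$ shifts the indices of the variables by one, and so interchanges the two
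parities.

Let $p\ge7$. The digit $j_s$ of $j$ is $(3p-1)/4$ for even $s$ and $(p-3)/4$ for odd $s$. Modulo
$\mm$ we have $\chi(1-y)\equiv\prod_s(1-y_s)^{j_s}$, and the factors of the two kinds begin with
$$
1+\tfrac14y_s+\tfrac5{32}y_s^2\qquad\text{and}\qquad1+\tfrac34y_s+\tfrac{21}{32}y_s^2 .
$$
This gives the first row. Every digit of $b+2j$ is at least $(p-1)/2>(p-3)/4$, so the corresponding
monomial does not occur.

Let $p=3$, so that $n\ge6$ and $j=2\sum_{s\text{ even}}3^s$. Since $3$ is unramified in the field
of $(Q-1)$th roots of unity, $\omega(1-y)^{3^{s-1}}\equiv1-y_{s-1}$ modulo $3\OO$. Cubing gives
$\omega(1-y)^{3^s}\equiv1-y_s-3(y_{s-1}-y_{s-1}^2)$ modulo $9\OO$. Hence
$$
\chi(1-y)\equiv\prod_{s\text{ even}}\bigl((1-y_s)^2+3(1-y_s)(y_{s-1}-y_{s-1}^2)\bigr)
\pmod{9\OO}.
$$
This gives the second row. It also shows that a monomial involving two variables of odd index has
its coefficient in $9\OO$. All digits of $2j$ equal $1$, so $b+2j$ has at most one zero digit. As
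$n\ge6$, it has at least two nonzero digits of each parity. The claim is proved.
\medskip

Let $E$ be the $\OO$-module of all $u:\F\to\OO$ such that $u(0)=0$ and $\Theta u\equiv u$ modulo
$\ia$ on $\F^\times$. It is $G_0$-invariant. By (\ref{coef}) and the Claim it contains every
$\omega^{p^s}$, so its reduction modulo $\mm$ contains all linear forms. Now let $u\in E$, and let
$b$ be as in one of the last three columns. Formula (\ref{coef}) at $b+2j$ gives $u_{b+2j}\in\ia$,
and then at $b$ it gives $(a_b+a'_b-1)u_b\in\ia$. By the table the first factor is not in $\ia$, so
$u_b\in\mm$. Every quadratic form on $\F$ is a linear combination of the powers $x^b$ for these
$b$. Thus the reduction of $E$ contains no nonzero quadratic form, and Theorem~\ref{crit1}
applies.\bull

\sbsn
{\bf Proof of Theorem~\ref{second}.} Part (a) follows from Lemmas \ref{orbits}--\ref{peisert},
because case (2) cannot occur for an $\F_9$-linear group.

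In part (b) we may assume that $-1\in K$. Indeed, if $m$ is even, then $K$ contains an involution,
which is $-1$ by semiregularity. If $m$ is odd, replace $K$ by $\langle K,-1\rangle$. This group is
semiregular because $(-k)^m=-1$, and intransitive because $4\nmid2m$. We distinguish three cases
according to the action of $K$ on the $3$-dimensional space of quadratic forms. By Maschke's
theorem, either this action is irreducible, or $K$ preserves a nonzero form $B$ up to scalar
factors.
\medskip

{\it The form $B$ is anisotropic.} We can identify $V$ with $\F_{p^2}$ so that $B$ is a multiple of
the norm $x^{p+1}$. A linear map $\alpha x+\beta x^p$ preserves the norm up to a factor only if
$\alpha\beta=0$. So $K\le\GaL_1(\F_{p^2})$, and part (a) applies.
\medskip

{\it The form $B$ is isotropic.} Then $K$ preserves a pair of lines: the two isotropic lines, or
the unique isotropic line and an invariant complement. So $m\le2p-2$, and $K$ preserves a pair of
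lines in $V^*$, which we take as coordinate axes. Let $\varphi$ be the sum of their indicator
functions. Then $\varphi*\varphi=2\cdot\one$. A nonzero function $u=\varphi*w$ has the form
$\alpha(x)+\beta(y)$ with $\sum_x\alpha(x)=\sum_y\beta(y)$.

If $\alpha$ or $\beta$ is constant, then $u$ is a function of one variable with sum zero over
$\F_p$, so its weight is at least $2p$. Otherwise, suppose that $u(x_0,y_0)=0$, and let the values
$\alpha(x_0)$ and $\beta(y_0)$ be taken $s$ and $t$ times. Then $1\le s,t\le p-1$, and the weight
is at least $s(p-t)+(p-s)t\ge2p-2$. So Theorem~\ref{crit2} applies with $\psi=\varphi$.
\medskip

{\it The action is irreducible.} We use functions $V\to\F_p$. For $z\ne0$ the invariant function
$\varphi=\sum_{k\in K}(\delta_{kz}-\delta_0)$ lies in $I$, and it is nonconstant because $K$ is
intransitive. So $\varphi\in I^d\setminus I^{d+1}$ with $0<d<2p-2$. The element $-1$ of $K$ acts on
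$I^d/I^{d+1}$ as $(-1)^d$. Hence $d$ and $d'=2p-2-d$ are even, and therefore prime to $p$.

Take $\psi\in I^{d'}$ and $\Theta$ as in Lemma~\ref{leibniz}. By Theorem~\ref{crit1}, applied to
the fixed space of $\Theta$, it suffices to show that $\Theta$ fixes no nonzero quadratic form.
Suppose that it fixes one. By irreducibility it then fixes all of them. For a linear form $\ell$,
two applications of (\ref{der}) give
$$
\ell^2=\ell^2(\varphi*\psi)=\Theta(\ell^2)+2\,(\ell\varphi)*(\ell\psi),
$$
so $(\ell\varphi)*(\ell\psi)=0$. Let $\ell_1,\ell_2$ be the coordinate functions, and put
$Du=\xi_1*(\ell_1u)+\xi_2*(\ell_2u)$. The last equation for $\ell=\ell_1,\ \ell_2,\ \ell_1+\ell_2$
shows that $D\varphi*D\psi=0$. On the other hand, $D$ is a derivation of the group algebra with
$D\xi_s\equiv\xi_s$ modulo $I^2$, so it acts on each quotient $I^e/I^{e+1}$ as multiplication by
$e$. Since $I^{2p-1}=0$, we get $D\varphi*D\psi=dd'\,\varphi*\psi\ne0$, a contradiction.\bull

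\sbsn
{\bf Proof of Theorem~\ref{main}.} Let $\CC=\cyc(K,\K)$. By the theorem of Zassenhaus,
Theorem~\ref{second} applies to $K$, and only the orders $9$ and $81$ need a comment. A Dickson
near-field of order $81$ has $q\in\{9,81\}$, so $K$ is $\F_9$-linear. If $|\K|=9$, then $|K|$
divides $4$ and the only possible involution in $K$ is $-1$. So $K\le\langle k\rangle$ for some
$k\in\GL(V)$ with $k^2=-1$, and $K$ acts by scalars over the field $\F_3[k]\cong\F_9$. Thus
$\aut(\CC)\le\AGL(V)$ in all cases.

It follows that the translation group $T$ is normal in $G=\aut(\CC)$. Let $P\ge T$ be the largest
normal $p$-subgroup of $G$. The stabilizer $P_0$ is normal in $G_0$, so the lengths of its orbits
divide $m$. They are also powers of $p$. Hence $P_0=1$ and $P=T$. The same holds for $\aut(\CC')$.
Any $f\in\Iso(\CC,\CC')$ conjugates $\aut(\CC)$ onto $\aut(\CC')$, and therefore normalizes $T$.
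This means that $f\in\AGL(V)$.\bull

\end{document}
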